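\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\title[Extremal sets and enlargements of filtrations]{Extremal sets, path
decompositions and enlargements of filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
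The supremum of a martingale is the classical example of an initial
enlargement to which Jacod's theorem does not apply. For a nondegenerate
diffusion in $\R^d$, we solve the enlargement problem for every
\emph{extremal set} of times, a two-sided analogue of an honest time. Given
the germ of the path along such a set, the excursions away from it are
independent. The diffusion remains a semimartingale if and only if the set is
Lebesgue null and the square roots of the lengths of its gaps are summable.
For every null extremal set it remains a Dirichlet process, whose drift has
finite $p$-variation, $1\le p<2$, exactly when these lengths to the power
$p/2$ are summable. We deduce that hypothesis $(H')$ holds for the enlargement
with the Brownian convex hull in every dimension, and we give the associated
Williams decomposition. Planar Brownian motion remains a semimartingale given
its cut times and cut points; given its frontier times and frontier points,
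its drift has variation index $4/3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\F_t)$ be a filtration satisfying the usual conditions. Its initial
enlargement with a $\sigma$-field $\EE$ is
\begin{equation}\label{G}
\G_t=\bigcap_{\eps>0}\left(\F_{t+\eps}\vee\EE\right).
\end{equation}
One wants to know whether a given $(\F_t)$ martingale is a $(\G_t)$
semimartingale, and with which drift. Hypothesis $(H')$ says that all of them
are. Jacod \cite{Jacod} proved $(H')$ when the conditional laws of the new
information are dominated by a fixed measure. This excludes the overall
supremum of a positive local martingale which tends to zero and has no
positive jumps, since its conditional law has an atom at the running supremum.
Nikeghbali and Yor \cite{NY}, building on \cite{Jeulin,Yor}, computed that law
from Doob's maximal identity and deduced $(H')$. From it they recovered
enlargement formulae for honest times (see \cite{Barlow,Jeulin}) and path
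decompositions of Williams \cite{Williams}.

This method, like the local method of Song \cite{Song}, needs information on
the conditional laws. The general criteria of \cite{KP,ABZ} reduce the problem
to an estimate which remains to be proved in each case. Now, in dimension
$d\geq2$, the natural analogues of the supremum are objects such as the convex
hull or the outer boundary of the path. They involve infinitely many random
times, and no usable formula is available for their conditional laws. In this
paper we treat all information of this type at once, without computing any
conditional law.

Let $B$ be a $d$-dimensional Brownian motion with filtration $(\F_t)$, and let
\[
X_t=x_0+\int_0^t\sigma(X_s)\,dB_s+\int_0^tb(X_s)\,ds .
\]
We assume that $b$ and the $d\times d$ matrix $\sigma$ are smooth and bounded,
with bounded derivatives of all orders, and that $\sigma^{-1}$ is bounded. We
study enlargements on the time interval $[0,1]$. A \emph{random set} will be an
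$\F_1$-measurable closed subset $\Gamma$ of $[0,1]$ containing $0$ and $1$. Its
\emph{gaps} are the components of $[0,1]\setminus\Gamma$. If $U\subset(0,1)$ is
a finite union of closed intervals, we put
\[
N_U=\{\Gamma\cap U=\emptyset\},\qquad
\HH_U=\sigma\left(X_u:\ u\in[0,1]\setminus U^\circ\right).
\]
All $\sigma$-fields are completed.

\begin{defn}
A random set $\Gamma$ is \emph{extremal} if, for every closed interval
$I\subset(0,1)$, there is an $\HH_I$-measurable random set $\Gamma_I$ such
that, almost surely,
\begin{equation}\label{ext}
\Gamma=\Gamma_I\ \text{ on }N_I,\qquad\text{and}\qquad
\Gamma\subset\Gamma_I\cup I .
\end{equation}
\end{defn}

The first condition is a two-sided form of honesty. The second says that a
point which is extreme for the whole path stays extreme when another part of
the path is erased. Times of maxima, times of contact with the convex hull,
and frontier times all form extremal sets.

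\begin{defn}
For a random set $\Gamma$, let $\F_\Gamma$ be the $\sigma$-field of the events
of $\F_1$ which, for every closed interval $I\subset(0,1)$, coincide on $N_I$
with an event of $\HH_I$. Put $D_t=\inf(\Gamma\cap[t,1])$ and
$\sigma(\Gamma,X|_\Gamma)=\sigma(D_t,X_{D_t}:t\le1)$. If $\Gamma$ is extremal,
then $\sigma(\Gamma,X|_\Gamma)\subset\F_\Gamma$, and we call \eqref{G} an
\emph{expansion along $\Gamma$} whenever
\[
\sigma(\Gamma,X|_\Gamma)\subset\EE\subset\F_\Gamma .
\]
\end{defn}

In Section 2, we show that for an extremal set $\F_\Gamma$ is the germ
$\sigma$-field of $X$ along $\Gamma$, and that given $\F_\Gamma$ the excursions
of $X$ over the gaps are independent.

In Section 3, we prove an enlargement formula for every extremal set of
Lebesgue measure zero:
\begin{equation}\label{formula}
X_t=x_0+\int_0^t\sigma(X_s)\,d\widetilde B_s+A_t .
\end{equation}
Here $\widetilde B$ is a $(\G_t)$ Brownian motion, and $A$ has zero quadratic
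variation and is absolutely continuous on the closure of each gap. Thus $X$ is
always a Dirichlet process \cite{Follmer}, quadratic variations being taken
along dyadic partitions.

In Section 4, we prove our main result. For every expansion along an extremal
set,
\begin{equation}\label{main}
X\text{ is a }(\G_t)\text{ semimartingale}
\iff
|\Gamma|=0\ \text{ and }\sum_{\text{gaps }\gamma}|\gamma|^{1/2}<\infty
\quad\text{a.s.}
\end{equation}
More generally, for $1\le p<2$, the process $A$ in \eqref{formula} has finite
$p$-variation exactly on the event $\sum_\gamma|\gamma|^{p/2}<\infty$.

In Section 5, we apply these results to maxima of arbitrary upper
semicontinuous functions of $(t,X_t)$, to the Brownian convex hull in $\R^d$,
and to the cut points and the frontier of planar Brownian motion.

Some special cases are classical. Deterministic sets for Brownian motion belong
to the Gaussian theory of \cite{CMJ}. Already for $\Gamma=\{0,1\}$, Jeulin and
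Yor \cite{JY} showed that $(H')$ fails, so the left side of \eqref{main} cannot
be replaced by $(H')$. Path decompositions are known at a single extremum
\cite{Williams,Millar}, along the concave majorant \cite{Groeneboom}, and at the
cut points of the half-plane excursion \cite{Virag}. Our setting is Markovian,
so the theorem of \cite{NY}, which allows an arbitrary filtration, is not a
special case of ours. Extremal sets are close in spirit to the local sets of
\cite{SS} and to the hull operators of \cite{LM}. The proofs use the harness
property, whose link with enlargements is in \cite{JP,MY}, and a counting
argument familiar from greedy lattice animals \cite{CGGK}.

Constants $c,C$ may depend on $d,\sigma,b$ and on the exponents in use, but
never on $\Gamma$.

\section{A path decomposition along extremal sets}

\subsection{Constructing extremal sets}

\begin{lem}\label{select}
Let $\ex$ be a measurable map which sends each compact set
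$Q\subset[0,1]\times\R^d$ to a compact subset $\ex Q$ of $Q$. Assume that, for
compact sets $Q'\subset Q$,
\[
Q'\cap\ex Q\subset\ex Q',\qquad\text{and}\qquad
\ex Q\subset Q'\ \Longrightarrow\ \ex Q'=\ex Q .
\]
If $Q$ is the graph of $X$ over $[0,1]$, then
$\Gamma=\{0,1\}\cup\{t:(t,X_t)\in\ex Q\}$ is extremal. A finite union of
extremal sets is extremal.
\end{lem}

\begin{proof}
Define $\Gamma_I$ in the same way from the graph $Q'$ of $X$ over
$[0,1]\setminus I^\circ$. The two assumptions give the two parts of
\eqref{ext}. For a union, take the union of the sets $\Gamma_I$.
\end{proof}

\subsection{Independence of the excursions}

\begin{lem}\label{rect}
Let $\Gamma$ be extremal, and let $U$ be the union of disjoint closed intervals
$I_1,\dots,I_m\subset(0,1)$, with $\PP(N_U)>0$.
\begin{enumerate}
\item Every $\F_\Gamma$-measurable variable coincides on $N_U$ with an
$\HH_U$-measurable variable.
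\item Under $\PP(\cdot\mid N_U)$, the restrictions of $X$ to $I_1,\dots,I_m$ are
conditionally independent given $\HH_U$.
\end{enumerate}
\end{lem}

\begin{proof}
Under $\PP$ and given $\HH_U$, these restrictions are independent bridges. Let
$X'$ be a conditionally independent copy of $X$ given $\HH_U$. For
$S\subset\{1,\dots,m\}$, let $X^S$ be equal to $X'$ on the $I_j$, $j\in S$, and
to $X$ elsewhere. It has the law of $X$; let $\Gamma^S$ be its extremal set. If
$S$ and $S'$ differ only by the index $j$, every $\HH_{I_j}$-measurable
variable takes the same value at $X^S$ and $X^{S'}$. So \eqref{ext} gives
\[
\Gamma^S\cap I_j=\emptyset\ \Longrightarrow\ \Gamma^{S'}\subset\Gamma^S\cup I_j .
\]
Suppose that $N_U$ occurs for both $X$ and $X'$. Going from $X$ to $X^S$ one
interval at a time, we see that $\Gamma^S$ misses $I_j$ for $j\notin S$. Going
from $X'$ to $X^S$, we see that it misses $I_j$ for $j\in S$. Hence the event
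\[
N=\{N_U\text{ occurs for }X\text{ and }X'\}
\]
is almost surely equal to the event that $N_U$ occurs for all the $X^S$.

Given $\HH_U$ and $N$, the paths $X$ and $X'$ are independent with law
$\mu=\PP(X\in\cdot\mid\HH_U,N_U)$. On $N$, an $\F_\Gamma$-measurable variable
does not change along a chain from $X$ to $X'$. It is therefore $\mu$-almost
surely constant, which proves (1). Replacing $(X,X')$ by $(X^S,X^{S^c})$
preserves both the conditional law given $\HH_U$ and the event $N$. So $X^S$
also has law $\mu$ given $\HH_U$ and $N$. As this holds for every $S$, the law
$\mu$ is a product.
\end{proof}

Let $U_n$ be the union of the closed dyadic subintervals of $[0,1]$ of length
$2^{-n}$ which miss $\Gamma$. Let $\K_n$ be generated by $U_n$ and the variables
$X_u\one_{\{u\notin U_n^\circ\}}$, $u\le1$. We number the gaps by decreasing
length, from left to right in case of ties.

\begin{thm}\label{indep}
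If $\Gamma$ is extremal, then $\K_n$ decreases to $\F_\Gamma$. Given
$\F_\Gamma$, the restrictions of $X$ to the gaps of $\Gamma$ are independent.
\end{thm}

\begin{proof}
The event $\{U_n=U\}$ is contained in $N_U$, and $\K_n$ and $\HH_U$ have the
same trace on it. By Lemma \ref{rect}(1), $\F_\Gamma\subset\K_n$. In particular
$U_{n+1}$, which contains $U_n$, is $\K_n$-measurable, and
$\K_{n+1}\subset\K_n$.

Let $E\in\bigcap_n\K_n$ and fix $I$. On $\{I\subset U_n\}$ we have
$\Gamma=\Gamma_I$, so the generators of $\K_n$ agree there with
$\HH_I$-measurable variables, and $E$ agrees there with some $E_n\in\HH_I$. The
events $\{I\subset U_n\}$ increase to $N_I$. Hence $E=\liminf E_n$ on $N_I$, and
$E\in\F_\Gamma$.

By Lemma \ref{rect}(1) again, $\{U_n=U\}$ is the intersection of $N_U$ with an
event of $\HH_U$. Therefore
\begin{equation}\label{Kn}
\PP(\cdot\mid\K_n)=\PP(\cdot\mid\HH_U,N_U)\quad\text{on }\{U_n=U\}.
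\end{equation}
Each gap contains at most one component of $U_n$. By Lemma \ref{rect}(2), the
excursions $e_1,e_2,\dots$ are thus independent given $\K_n$. For bounded
measurable $f_1,\dots,f_j$, let $n\to\infty$ in
$\E[\prod f_i(e_i)\mid\K_n]=\prod\E[f_i(e_i)\mid\K_n]$ to conclude.
\end{proof}

\section{Initial expansion along an extremal set and enlargement formulae}

\subsection{Two lemmas on dyadic trees}

For a closed set $F\subset[0,1]$ containing $0$ and $1$, let $\ell_t(F)$ be the
length of the gap containing $t$, with $\ell_t(F)=0$ if $t\in F$. For
$1\le p<2$, put
\[
\Lambda_p(F)=\frac p2\int_0^1\left(D_t(F)-t\right)^{p/2-1}dt,\qquad
D_t(F)=\inf(F\cap[t,1]).
\]
Thus $\Lambda_p(F)=\sum_\gamma|\gamma|^{p/2}$ if $F$ is null, and
$\Lambda_p(F)=\infty$ otherwise. The integral shows that $\Lambda_p\geq1$, that
$\Lambda_p$ increases with $F$, and that
$\Lambda_p(F\cup F')\le\Lambda_p(F)+\Lambda_p(F')$.

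The dyadic intervals $J=[a,a+r)\subset[0,1)$, $r=2^{-k}$, form a binary tree.
Put
\[
J^*=(a-r,a+2r),\qquad T(F)=\{J:J^*\cap F\neq\emptyset\},\qquad
F^J=(F\setminus J^*)\cup\{0,1\}.
\]
Let $L_J=L_J(F)$ be the length of the gap of $F^J$ containing $J^\circ$, and
let $n_k=n_k(F)$ be the number of intervals of length $2^{-k}$ in $T(F)$. From a
parent to a child, $J^*$ and $L_J$ decrease, while $F^J$ increases.

\begin{lem}\label{tree}
For $1\le p<2$,
\[
c\,\Lambda_p(F)\le\sum_{J\in T(F)}|J|^{p/2}
\le\sum_{J\in T(F)}|J|^{1/2}L_J^{(p-1)/2}\le C\,\Lambda_p(F).
\]
Moreover, $\sum_{J\in T(F)}|J|^{1/2}L_J\le C$.
\end{lem}

\begin{proof}
Let $m(r)$ be the measure of $\{t\in[0,1]:D_t(F)-t\le r\}$. For $r=2^{-k}$,
\[
m(r)\le n_kr\le m(4r)+2r .
\]
Indeed, if $t\in J$ and $D_t(F)-t\le r$, then $J\in T(F)$; and if $J\in T(F)$
and $a\geq2r$, then $D_t(F)-t\le4r$ on $J-2r$. Multiply by $r^{p/2-1}$ and sum
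over $k$. By Fubini's theorem, $\sum_{T(F)}|J|^{p/2}$ is comparable to
$\Lambda_p(F)$. The middle inequality holds because $L_J\geq|J|$.

Now let $p\geq1$ be arbitrary, and let $J\in T(F)$. Then $L_J$ is at most $3|J|$
plus the lengths of the gaps of $F$ containing an end of $J^*$. Since $J^*$
meets $F$, such a gap has one of its own ends in $J^*$. A given gap therefore
occurs for at most six intervals of each length. Gaps no longer than $|J|$ can
be absorbed in the term $3|J|$, so
\begin{align*}
\sum_{T(F)}|J|^{1/2}L_J^{(p-1)/2}
&\le C\sum_{T(F)}|J|^{p/2}
+C\sum_\gamma|\gamma|^{(p-1)/2}\sum_{k:\,2^{-k}<|\gamma|}2^{-k/2}\\
&\le C\sum_{T(F)}|J|^{p/2}+C\sum_\gamma|\gamma|^{p/2}.
\end{align*}
This is at most $C\Lambda_p(F)$ if $p<2$, and at most $C$ if $p=3$.
\end{proof}

The next lemma says that the oscillations of a diffusion cannot be large on
average along a tree, even if the tree is chosen after seeing the path.

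\begin{lem}\label{osc}
Let $(Z_t)_{t\le2}$ be a continuous semimartingale, in any filtration, whose
drift and bracket have densities bounded by a constant $C$. For $J=[a,a+r)$,
put $O_J=r^{-1/2}\osc(Z;[a,a+2r])$. There is an integrable variable $Y\geq0$
such that almost surely, for $1\le p<2$, the following hold.
\begin{enumerate}
\item For all weights $W_J\in[0,1]$ which do not increase from parent to child,
\[
\sum_JW_JO_J^p\le C\Big(\sum_JW_J+Y\Big).
\]
\item For all $F=\{0=u_0<\dots<u_n=1\}$,
\[
\sum_i|Z_{u_{i+1}}-Z_{u_i}|^p\le C\left(\Lambda_p(F)+Y\right).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Consider the dyadic tree with root $[0,2)$, and put
$o_J=|J|^{-1/2}\osc(Z;\overline J)$. By the exponential inequality for
continuous martingales, there is $c>0$ such that $\exp(co_J^2)$ has conditional
expectation at most $2$, given the past at the left end of $J$.

Let $T$ be a subtree containing the root, with $n$ vertices. Let $T^+$ be the
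set of the $n+1$ children of its vertices which are not in $T$. They form a
partition of $[0,2)$, so $\E\exp(c\sum_{T^+}o_J^2)\le2^{n+1}$. There are at most
$4^n$ such trees. Hence
$Y_0=\sum_T16^{-\#T}\exp(c\sum_{T^+}o_J^2)$ is integrable, and with
$Y=\log^+Y_0$,
\[
\sum_{T^+}o_J^2\le C(\#T+Y)\qquad\text{for all finite }T .
\]
If $J',J''$ are the children of $J$, then $o_J\le2^{-1/2}(o_{J'}+o_{J''})$, so
$o_J^p\le\kappa(o_{J'}^p+o_{J''}^p)$ with $\kappa=2^{p/2-1}<1$. Summing over $T$
gives
\[
(1-\kappa)\sum_To_J^p\le\sum_{T^+}o_J^p\le\sum_{T^+}(1+o_J^2)\le C(\#T+Y).
\]
Now let $T$ be a subtree with root $[0,1)$. The intervals $J$ and $J+|J|$,
$J\in T$, form with $[0,2)$ a tree of the previous kind, and
$O_J\le o_J+o_{J+|J|}$. Thus $\sum_TO_J^p\le C(\#T+Y)$. Apply this to
$T=\{J:W_J>\lambda\}$ and integrate over $\lambda\in(0,1)$ to get (1).

For (2), associate with $[u_i,u_{i+1}]$ the interval $J\ni u_i$ such that
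$|J|/2<u_{i+1}-u_i\le|J|$. Then $J\in T(F)$, the increment of $Z$ is at most
$|J|^{1/2}O_J$, and each $J$ occurs at most twice. Use (1) with
$W_J=|J|^{p/2}\one_{\{J\in T(F)\}}$, and then Lemma \ref{tree}.
\end{proof}

\subsection{Construction of the drift}

Let $p_r(x,y)$ be the transition density of $X$. For $t\le1$, $0<r\le1$ and
$k\geq0$, put
\[
V_t(r)=\sigma(X_t)^{\top}\nabla_x\log p_r(X_t,X_{t+r}),\qquad
\eta_k(t)=V_t(2^{-k-1})-V_t(2^{-k}).
\]
When $X=B$, we simply have $V_t(r)=(B_{t+r}-B_t)/r$, and the next lemma is
elementary.

\begin{lem}\label{V}
\begin{enumerate}
\item $|V_t(r)|\le C\left(r^{-1/2}+r^{-1}|X_{t+r}-X_t|\right)$.
\item If $I=[t,t+2^{-k}]\subset(0,1)$, then $\E[\eta_k(t)\mid\HH_I]=0$.
\item As $r\to0$, $\sup_{u\le1}\left|\int_0^uV_t(r)\,dt-B_u\right|\to0$ in $L^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is the estimate $|\nabla_x\log p_r(x,y)|\le C(r^{-1/2}+|x-y|/r)$, $r\le1$,
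of Sheu \cite{Sheu}.

(2) Let $r=2^{-k}$, $x=X_t$ and $y=X_{t+r}$. Given $\HH_I$, the variable
$X_{t+r/2}$ has density $p_{r/2}(x,z)p_{r/2}(z,y)/p_r(x,y)$. It remains to
differentiate the Chapman--Kolmogorov equation in $x$.

(3) Let $\Phi_{t,u}$ be the derivative of the flow of $X$ between times $t$ and
$u$. The Bismut--Elworthy--Li formula \cite{EL} reads
\[
V_t(r)=\frac1r\,\E\left[\int_t^{t+r}
\left(\sigma(X_u)^{-1}\Phi_{t,u}\,\sigma(X_t)\right)^{\top}dB_u
\ \Big|\ \F_t,X_{t+r}\right].
\]
In $L^2$, the integrand differs from the identity by $O(r^{1/2})$, and
$B_{t+r}-B_t$ differs from $\sigma(X_t)^{-1}(X_{t+r}-X_t)$ by $O(r)$. Hence
$R_t=V_t(r)-(B_{t+r}-B_t)/r$ satisfies $\E|R_t|^2\le C$. Also $R_t$ is
$\F_{t+r}$-measurable and $\E[R_t\mid\F_t]=0$, so that
$\E|\int_0^uR_t\,dt|^2\le Cr$. Using this at the points $u=i/n$, and the
Cauchy--Schwarz inequality between them, we get
$\E\sup_u|\int_0^uR_t\,dt|^2\le C(nr+1/n)$ for every $n$. Finally,
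$\int_0^u(B_{t+r}-B_t)\,dt/r$ is the mean of $B$ over $[u,u+r]$ minus its mean
over $[0,r]$. It tends to $B_u$ uniformly, with domination in $L^2$.
\end{proof}

From now on $\Gamma$ is a random set, $\EE\subset\F_\Gamma$, and $(\G_t)$ is
given by \eqref{G}. Taking optional versions of the conditional expectations,
put
\begin{equation}\label{alpha}
\beta_t=\big|\E[V_t(1)\mid\G_t]\big|+\sum_{k\geq0}\big|\E[\eta_k(t)\mid\G_t]\big|,
\qquad
\alpha_t=\lim_{k\to\infty}\E[V_t(2^{-k})\mid\G_t].
\end{equation}
The limit exists when $\beta_t<\infty$, and we set $\alpha_t=0$ otherwise. Thus
$|\alpha|\le\beta$. The key observation is that $\eta_k(t)$ contributes to the
drift only through the event that $\Gamma$ meets $[t,t+2^{-k}]$.

\begin{lem}\label{key}
For all but countably many $t<1$, and all $k$,
\begin{equation}\label{key1}
\E\Big[\big|\E[\eta_k(t)\mid\G_t]\big|\ \Big|\ \F_t\Big]
\le2\,\E\left[|\eta_k(t)|\one_{\{D_t\le t+2^{-k}\}}\mid\F_t\right].
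\end{equation}
Suppose moreover that $(\G_t)$ is an expansion along the extremal set $\Gamma$.
Let $w\geq0$ be a bounded measurable function of a closed set, nonincreasing for
inclusion, and let $J\ni t$ have length $2^{-k}$. Then
\begin{equation}\label{key2}
\E\Big[w(\Gamma)\big|\E[\eta_k(t)\mid\G_t]\big|\Big]
\le2\,\E\left[w(\Gamma^J)|\eta_k(t)|\one_{\{J\in T(\Gamma)\}}\right].
\end{equation}
\end{lem}

\begin{proof}
Since $L^2(\F_\infty)$ is separable, $\G_t=\F_t\vee\EE$ for all but countably
many $t$. Fix such a $t$, and write $I=[t,t+2^{-k}]\subset J^*$ and
$\eta=\eta_k(t)$. If $I\not\subset(0,1)$, then $\Gamma$ always meets $I$, and
both bounds follow from Jensen's inequality.

Otherwise, let $v$ be a $\G_t$-measurable unit vector in the direction of
$\E[\eta\mid\G_t]$. As $\F_t\subset\HH_I$ and $\EE\subset\F_\Gamma$, there is an
$\HH_I$-measurable $v_I$, with $|v_I|\le1$, which equals $v$ on $N_I$. By Lemma
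\ref{V}(2), the left side of \eqref{key1} is $\E[(v-v_I)\cdot\eta\mid\F_t]$, and
\eqref{key1} follows. Similarly, the left side of \eqref{key2} is
\[
\E\left[\left(w(\Gamma)v-w(\Gamma_I)v_I\right)\cdot\eta\right].
\]
The integrand vanishes on $N_I$, and $J\in T(\Gamma)$ outside $N_I$. By
\eqref{ext}, both $\Gamma$ and $\Gamma_I$ contain $\Gamma^J$, so
$w(\Gamma)+w(\Gamma_I)\le2w(\Gamma^J)$.
\end{proof}

\begin{prop}\label{bounds}
We always have
\begin{equation}\label{b1}
\E\int_0^1\beta_t\,dt\le C\,\E\Lambda_1(\Gamma).
\end{equation}
For an expansion along an extremal set, and for $1\le p<2$ and $m\geq1$,
\begin{gather}
\E\int_0^1\ell_t(\Gamma)\beta_t\,dt\le C,\label{b2}\\
\E\left[\one_{\{\Lambda_p(\Gamma)\le m\}}
\int_0^1\ell_t(\Gamma)^{(p-1)/2}\beta_t\,dt\right]\le Cm .\label{b3}
\end{gather}
\end{prop}

\begin{proof}
Take $Z=X$ in Lemma \ref{osc}. By Lemma \ref{V}(1), $\E|V_t(1)|\le C$ and
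\[
\int_J|\eta_k(t)|\,dt\le C|J|^{1/2}(1+O_J),\qquad|J|=2^{-k}.
\]
For \eqref{b1} we use \eqref{key1}. For \eqref{b2} and \eqref{b3} we use
\eqref{key2}, with $w=\ell_t$ and
$w=\ell_t^{(p-1)/2}\one_{\{\Lambda_p\le m\}}$. Integrating in $t$ and summing
over $k$, we bound each left side by $C+C\,\E\sum_JW_J(1+O_J)$. Here $W_J=0$ for
$J\notin T(\Gamma)$, while for $J\in T(\Gamma)$ the weight $W_J$ is respectively
\[
|J|^{1/2},\qquad|J|^{1/2}L_J,\qquad
|J|^{1/2}L_J^{(p-1)/2}\one_{\{\Lambda_p(\Gamma^J)\le m\}} .
\]
These weights do not increase from parent to child. By Lemma \ref{osc}(1), the
bound is at most $C+C\,\E\sum_JW_J$. Lemma \ref{tree} now gives \eqref{b1} and
\eqref{b2}. In the third case, it gives $\sum_JW_J\le Cm$ on
$\{\Lambda_p(\Gamma)\le2m\}$.

Suppose finally that $\Lambda_p(\Gamma)>2m$, and that $W_{J_1},W_{J_2}>0$. Then
$J_1^*$ and $J_2^*$ intersect. Otherwise we would have
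$\Gamma=\Gamma^{J_1}\cup\Gamma^{J_2}$, and so $\Lambda_p(\Gamma)\le2m$. Hence at
most three intervals of each length have a positive weight, and
$\sum_JW_J\le3\sum_k2^{-k/2}$. This proves \eqref{b3}.
\end{proof}

\subsection{The enlargement formulae}

\begin{lem}\label{mart}
Let $(\chi_t)$ be the indicator function of an $\EE$-measurable union of a
bounded number of subintervals of $[0,1]$. If $\E\int_0^1\chi_t\beta_t\,dt<\infty$,
then
\[
B^\chi_t=\int_0^t\chi_s\,(dB_s-\alpha_s\,ds)
\]
is a continuous $(\G_t)$ martingale with bracket
$(\int_0^t\chi_s\,ds)\,\mathrm{Id}$. Here $\int\chi\,dB$ is a finite sum of
increments of $B$.
\end{lem}

\begin{proof}
For $s<u$ and $\xi$ bounded and $\G_s$-measurable,
\[
\E\left[\xi\int_s^u\chi_tV_t(2^{-k})\,dt\right]
=\E\left[\xi\int_s^u\chi_t\,\E[V_t(2^{-k})\mid\G_t]\,dt\right].
\]
Let $k\to\infty$, using Lemma \ref{V}(3) on the left and dominated convergence
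on the right. This gives the martingale property. The bracket is the pathwise
quadratic variation, which is read off from that of $B$.
\end{proof}

\begin{thm}\label{dirichlet}
Let $(\G_t)$ be an expansion along an extremal set $\Gamma$ which is almost
surely Lebesgue null. There is a $(\G_t)$ Brownian motion $\widetilde B$ such
that the process $A$ defined by \eqref{formula} has zero quadratic variation.
On the closure of each gap, $A$ is absolutely continuous and
\[
dA_t=\left(b(X_t)+\sigma(X_t)\alpha_t\right)dt .
\]
If $\Lambda_1(\Gamma)<\infty$ a.s., then $\int_0^1|\alpha_s|\,ds<\infty$ a.s. and
\begin{equation}\label{semi}
B_t=\widetilde B_t+\int_0^t\alpha_s\,ds,\qquad t\le1 .
\end{equation}
\end{thm}

\begin{proof}
Let $\chi^\eps_t=\one_{\{\ell_t(\Gamma)>\eps\}}$. By \eqref{b2}, Lemma \ref{mart}
applies to $\chi^\eps$, and to $\chi^{\eps'}-\chi^\eps$ for $\eps'<\eps$. Since
$\Gamma$ is null, the martingales $B^{\chi^\eps}$ converge uniformly in $L^2$,
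as $\eps\to0$, to a continuous martingale $\widetilde B$ with bracket
$t\,\mathrm{Id}$. By L\'evy's theorem it is a $(\G_t)$ Brownian motion.

On each gap, $\alpha$ is integrable and $B-\widetilde B$ has the same increments
as $\int\alpha\,ds$. The integrals $\int\sigma(X)\,dB$ and
$M=\int\sigma(X)\,d\widetilde B$ are uniform limits in probability of dyadic
Riemann sums. This gives the formula for $dA$ on the gaps.

The gaps longer than $\eps$ thus contribute nothing to the quadratic variation
of $A$. Their complement is a finite union of intervals, over which the
quadratic variations of $X$ and $M$ are at most $C\int_0^1(1-\chi_t^\eps)\,dt$.
This tends to $0$ with $\eps$, so $A$ has zero quadratic variation.

Suppose that $\Lambda_1(\Gamma)<\infty$. By \eqref{b3} with $p=1$, $\alpha$ is
almost surely integrable on $[0,1]$, and Lemma \ref{mart} applies to
$\one_{\{\Lambda_1(\Gamma)\le m\}}(1-\chi^\eps)$. The resulting martingale tends
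to $0$ with $\eps$. This is \eqref{semi} on $\{\Lambda_1(\Gamma)\le m\}$, and $m$
is arbitrary.
\end{proof}

Under a moment assumption, no structure is needed on $\Gamma$, and we can also
treat general martingales.

\begin{prop}\label{Hprime}
Let $\Gamma$ be any random set with $\E\Lambda_1(\Gamma)<\infty$, and let
$\EE\subset\F_\Gamma$.
\begin{enumerate}
\item Formula \eqref{semi} holds with a $(\G_t)$ Brownian motion $\widetilde B$,
and $\E\int_0^1|\alpha_t|\,dt\le C\,\E\Lambda_1(\Gamma)$.
\item Let $\tau\le1$ and $0<\theta<1$ be constants, and put
\[
a_t=\sum_{k\geq0}2^{k/2}\,\PP\left(D_t\le t+2^{-k}\mid\F_t\right)^\theta .
\]
If $\int_0^\tau a_t^2\,dt<\infty$ a.s., then every $(\F_t)$ local martingale
$\int H\cdot dB$ is a $(\G_t)$ semimartingale on $[0,\tau]$, with drift
$\int H\cdot\alpha\,dt$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) follows from \eqref{b1} and Lemma \ref{mart} with $\chi=1$.

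(2) By Lemma \ref{V}(1), all moments of $2^{-k/2}\eta_k(t)$ given $\F_t$ are
bounded. So \eqref{key1} and H\"older's inequality give
$\E[|\alpha_t|\mid\F_t]\le C(1+a_t)$. By the Cauchy--Schwarz inequality,
$\int_0^\tau|H_t|(1+a_t)\,dt<\infty$ a.s. Stopping this integral when it reaches
$n$ and taking expectations, we get $\int_0^\tau|H_t||\alpha_t|\,dt<\infty$ a.s.
The identity
\[
\int H\cdot dB=\int H\cdot d\widetilde B+\int H\cdot\alpha\,dt
\]
holds for bounded predictable $H$ by a monotone class argument. It extends to
our $H$ on $[0,\tau]$ by truncation and dominated convergence in each term.
\end{proof}

\section{A characterization of the semimartingale property}

\begin{thm}\label{char}
Let $(\G_t)$ be an expansion along an extremal set $\Gamma$.
\begin{enumerate}
\item $X$ is a $(\G_t)$ semimartingale on $[0,1]$ if and only if, almost surely,
$\Gamma$ is Lebesgue null and $\sum_\gamma|\gamma|^{1/2}<\infty$.
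\item Assume that $\Gamma$ is almost surely null, and let $1\le p<2$. Then,
almost surely, the process $A$ of Theorem \ref{dirichlet} has finite
$p$-variation on $[0,1]$ if and only if $\sum_\gamma|\gamma|^{p/2}<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $v_p(A)$ for the supremum of $\sum_i|A_{u_{i+1}}-A_{u_i}|^p$ over all
partitions of $[0,1]$.

\emph{Necessity.} Let $X=x_0+M+A$, where $M$ is any continuous $(\G_t)$ local
martingale, null at $0$, with bracket $\int\sigma\sigma^{\top}(X)\,dt$. This
covers \eqref{formula}, and also the canonical decomposition when $X$ is a
$(\G_t)$ semimartingale. We show that $v_p(A)=\infty$ a.s. on
$\{\Lambda_p(\Gamma)=\infty\}$, without assuming that $\Gamma$ is null.

Fix $n$ and put $u_i=D_{i2^{-n}}$, $0\le i\le2^n$, and
$\delta_i=u_{i+1}-u_i$. The variables $u_i$ and $X_{u_i}$ are $\G_0$-measurable.
Let $z_i$ and $\zeta_i$ be the first coordinates of the increments of $X$ and
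$A$ over $[u_i,u_{i+1}]$. Then $z_i-\zeta_i$ is a martingale increment whose
bracket lies between $c\delta_i$ and $C\delta_i$. Hence
\[
\E[\zeta_i^2\mid\G_{u_i}]\geq z_i^2+c\delta_i,\qquad
\E[\zeta_i^4\mid\G_{u_i}]\le C(z_i^2+\delta_i)^2 .
\]
By the Paley--Zygmund inequality,
$\PP(\zeta_i^2\geq c\delta_i\mid\G_{u_i})\geq c$. As $\delta_i\le1$, it follows
that $\E[\exp(-|\zeta_i|^p)\mid\G_{u_i}]\le\exp(-c\delta_i^{p/2})$. With
$F_n=\{u_0,\dots,u_{2^n}\}$, successive conditioning gives
\[
\E\left[e^{-v_p(A)}\mid\G_0\right]\le e^{-c\Lambda_p(F_n)} .
\]
Now $D_t(F_n)$ decreases to $D_t$ for all but countably many $t$, so
$\Lambda_p(F_n)$ increases to $\Lambda_p(\Gamma)$. This proves necessity in (1)
and (2).

\emph{Sufficiency.} It is enough to treat (2), since the case $p=1$ gives (1).
Apply Lemma \ref{osc} to $X$ and to $M=\int\sigma(X)\,d\widetilde B$ stopped at
time $1$, and let $Y$ be the sum of the two resulting variables. By \eqref{b3},
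almost surely on $\{\Lambda_p(\Gamma)<\infty\}$,
\[
Y'=\sum_\gamma|\gamma|^{(p-1)/2}\int_\gamma|dA_t|<\infty .
\]
Fix such a path, and a partition of $[0,1]$. In each interval of the partition
which meets $\Gamma$, add the first and last points of $\Gamma$. The original
sum $\sum|\Delta A|^p$ is at most $3^{p-1}$ times the new one. Each new interval
has both ends in $\Gamma$, or lies in the closure of a gap.

Call an interval \emph{small} if it lies in the closure of a gap $\gamma$ and
$|\Delta A|\le|\gamma|^{1/2}$, and \emph{large} otherwise. The small intervals
contribute at most $Y'$. Let $\Sigma$ be the contribution of the large ones, and
let $m_\gamma$ be the number of large intervals in $\overline\gamma$. Then
\begin{equation}\label{low}
\sum_\gamma m_\gamma|\gamma|^{p/2}\le\Sigma<\infty .
\end{equation}
Let $F$ consist of $0$, $1$ and the ends of the large intervals. It cuts
$\gamma$ into at most $2m_\gamma+1$ pieces. By concavity,
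\[
\Lambda_p(F)\le\Lambda_p(\Gamma\cup F)
\le\sum_\gamma(2m_\gamma+1)^{1-p/2}|\gamma|^{p/2}.
\]
Since $\Delta A=\Delta X-\Delta M$, Lemma \ref{osc}(2) gives
$\Sigma\le C(\Lambda_p(F)+Y)$. There is $C'$ such that
$C(2m+1)^{1-p/2}\le m/2+C'$ for all $m\geq0$. With \eqref{low} we obtain
\[
\Sigma\le\tfrac12\Sigma+C'\Lambda_p(\Gamma)+CY .
\]
Thus $v_p(A)\le C(\Lambda_p(\Gamma)+Y+Y')<\infty$.
\end{proof}

\begin{rem}
By Lemma \ref{tree}, $\Lambda_p(\Gamma)$ is comparable to $\sum_k2^{-kp/2}n_k$.
So if $\Gamma$ has upper box dimension $\delta<1$, the infimum of the $p\geq1$
for which $A$ has finite $p$-variation is $\max(1,2\delta)$. The critical
dimension for the semimartingale property is $1/2$.
\end{rem}

\section{Examples and applications}

Recall Stricker's theorem \cite{Stricker}: a semimartingale stays one in every
smaller filtration to which it is adapted. The positive results below therefore
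remain true when only part of the information is revealed.

\subsection{Maxima and hitting times}

\begin{cor}\label{maxima}
Let $f_1,\dots,f_n$ be upper semicontinuous real functions on $[0,1]\times\R^d$.
Let $g_i$ be the first (or the last) time at which $f_i(t,X_t)$ attains its
maximum over $[0,1]$. Then $\Gamma=\{0,g_1,\dots,g_n,1\}$ is extremal. In the
enlargement with the variables $(g_i,X_{g_i})$, $i\le n$, formula \eqref{semi}
holds and
\[
\E\int_0^1|\alpha_t|\,dt\le C\sqrt{n+1},
\]
where $C$ does not depend on $n$ or on the $f_i$.
\end{cor}

\begin{proof}
Let $\ex Q$ be the set of those maximizers of $f_i$ on $Q$ whose time coordinate
is least (or greatest). By Lemma \ref{select}, $\{0,g_i,1\}$ and $\Gamma$ are
extremal. On $N_I$, the pair $(g_i,X_{g_i})$ can be computed from the path
outside $I^\circ$, so it is $\F_\Gamma$-measurable. Since
$\Lambda_1(\Gamma)\le\sqrt{n+1}$, Proposition \ref{Hprime}(1) applies.
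\end{proof}

\begin{rem}
Indicator functions of closed sets are allowed. Thus $X$, conditioned on the
time and place at which it leaves an arbitrary open set before time $1$, has an
integrable drift up to and including the exit time. No regularity of the
boundary is needed.
\end{rem}

\subsection{Path decomposition given the convex hull}

From now on $X=B$. Let $K_\tau$ be the convex hull of $B[0,\tau]$. For
$\tau\le1$, the set
\[
\Gamma^{(\tau)}=\{0,1\}\cup\{t\le\tau:\ B_t\in\partial K_\tau\}
\]
is extremal. Indeed, in Lemma \ref{select} we discard the points with $t>\tau$,
and keep those remaining points whose space coordinate lies on the boundary of
the convex hull of all the remaining space coordinates. The first assumption is
clear. The second holds because a compact convex set is the convex hull of its
extreme points.

\begin{thm}\label{hull}
For all $d\geq1$ and $\tau>0$, hypothesis $(H')$ holds for the initial
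enlargement of the Brownian filtration with the set
$\{(t,B_t):t\le\tau,\ B_t\in\partial K_\tau\}$. In particular it holds for the
enlargement with $K_\tau$.
\end{thm}

\begin{proof}
For a Brownian motion $W$ started at $0$, put
$\iota_s(W)=\min_{|\nu|=1}\max_{u\le s}\nu\cdot W_u$. We first show that
\begin{equation}\label{iota}
\PP\left(\iota_s(W)\le\rho\right)\le C\left(\rho/\sqrt s\right)^{4/5}.
\end{equation}
By \cite{KVZ}, the convex hull of the first $n\geq2$ positions of a standard
Gaussian random walk misses the origin with probability
$O(n^{-1/2}(\log n)^{d-1})$. Let $\xi$ be a standard Gaussian vector independent
of $W$. On $\{\iota_n(W)\le1\}$, choose a minimizing direction $\nu$ measurably.
With a fixed positive conditional probability, $\nu\cdot\xi<-1$. The convex hull
of the walk $\xi+W_j$, $0\le j\le n$, then misses the origin. So
$\PP(\iota_n(W)\le1)\le C(n+1)^{-2/5}$, and \eqref{iota} follows by scaling.

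By scaling again we may take $\tau=1/2$. Let $\Gamma=\Gamma^{(\tau)}$,
$0<t<\tau$, $r\le1/2$ and $\rho=r^{0.45}$. Suppose that $D_t\le t+r$ and
$\osc(B;[t,t+r])\le\rho$. If $\nu$ is an outer unit normal to $K_\tau$ at
$B_{D_t}$, then $\nu\cdot(B_u-B_t)\le\rho$ for all $u\le\tau$. Hence
\[
\iota_t(B_{t-\cdot}-B_t)\le\rho\qquad\text{and}\qquad
\iota_{\tau-t}(B_{t+\cdot}-B_t)\le\rho .
\]
The first event belongs to $\F_t$, and the second is independent of $\F_t$. The
event $\osc(B;[t,t+r])>\rho$ is also independent of $\F_t$, and has probability
$O(r)$. So \eqref{iota} gives
\[
\big\|\PP(D_t\le t+r\mid\F_t)\big\|_2
\le C\Big(\frac\rho{\sqrt t}\Big)^{2/5}\Big(\frac\rho{\sqrt{\tau-t}}\Big)^{4/5}+Cr
\le\frac{C\,r^{0.54}}{t^{1/5}(\tau-t)^{2/5}} .
\]
Take $\theta=0.95$ in Proposition \ref{Hprime}, so that $0.54\,\theta>1/2$. Then
$\|a_t\|_2\le Ct^{-1/5}(\tau-t)^{-2/5}$, and $\E\int_0^\tau a_t^2\,dt<\infty$.
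Also $\E(D_t-t)^{-1/2}\le C\,\E a_t$ for $t<\tau$, and $D_t=1$ for $t>\tau$.
Hence $\E\Lambda_1(\Gamma)<\infty$.

Every Brownian local martingale is a constant plus a stochastic integral. By
Proposition \ref{Hprime}(2) and Stricker's theorem, it is a semimartingale on
$[0,\tau]$ in the filtrations of the statement. From time $\tau$ on, these
filtrations coincide with $(\F_t)$.
\end{proof}

We now identify the excursions. Let $K$ be a compact convex set with nonempty
interior. Let $p^K$ be the Dirichlet heat kernel of $\frac12\Delta$ in
$K^\circ$, and let $\varphi>0$ be the first eigenfunction, with eigenvalue
$-\lambda$. The \emph{taboo process} of $K$, that is, Brownian motion
conditioned never to leave $K^\circ$, has drift $\nabla\log\varphi$. Its
transition density with respect to $\varphi(y)^2dy$ is
\[
q_t(x,y)=\frac{e^{\lambda t}p^K_t(x,y)}{\varphi(x)\varphi(y)} .
\]

\begin{lem}\label{q}
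The function $q$ extends to a continuous, strictly positive function on
$(0,\infty)\times K\times K$.
\end{lem}

\begin{proof}
By intrinsic ultracontractivity \cite{DS,LS}, $q$ lies between two positive
constants on $[t_0,t_1]\times K^\circ\times K^\circ$ whenever $0<t_0<t_1$. The
function $\log\varphi$ is concave \cite{BL}. So, under the reflection coupling
of two taboo processes started at $x$ and $x'$, their distance is at most
$|x-x'|$ plus twice a linear Brownian motion, until they meet. They fail to meet
by time $t/2$ with probability at most $C|x-x'|/\sqrt t$. By the
Chapman--Kolmogorov equation, $q_t(x,y)$ is therefore Lipschitz in $x$,
uniformly in $y$ and $t\in[t_0,t_1]$. It is also symmetric in $(x,y)$ and
continuous in $t$, which gives the result.
\end{proof}

For $x,z\in K$, boundary points included, the \emph{taboo bridge} from $x$ at
time $g$ to $z$ at time $h$ is the process whose law at times
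$g<u_1<\dots<u_j<h$ is
\begin{equation}\label{bridge}
\frac{q_{u_1-g}(x,y_1)\,q_{u_2-u_1}(y_1,y_2)\cdots q_{h-u_j}(y_j,z)}{q_{h-g}(x,z)}
\prod_{i=1}^j\varphi(y_i)^2\,dy_i .
\end{equation}

\begin{thm}\label{williams}
Let $\Gamma=\Gamma^{(1)}$. Given $\Gamma$ and $B|_\Gamma$, which determine $K_1$,
the excursions of $B$ over the gaps are independent. The excursion over $(g,h)$
is the taboo bridge of $K_1$ from $B_g$ to $B_h$.
\end{thm}

\begin{proof}
Let $K^U$ be the convex hull of $B([0,1]\setminus U^\circ)$. The event $N_U$ says
that $B(U)$ lies in the interior of $K^U$, and then $K_1=K^U$. By \eqref{Kn},
given $\K_n$, the path on a component $[s,u]$ of $U_n$ is thus a Brownian bridge
conditioned to stay in $K_1^\circ$. Its law is \eqref{bridge}, with $(g,x,h,z)$
replaced by $(s,B_s,u,B_u)$. As $n\to\infty$, the component contained in a gap
$(g,h)$ increases to that gap. By Lemma \ref{q} and Theorem \ref{indep}, the
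assertion holds conditionally on $\F_\Gamma$. The conditional law so obtained
depends only on $\Gamma$ and $B|_\Gamma$.
\end{proof}

\subsection{Cut points and the frontier}

Let $d=2$. A time $t\le1$ is a \emph{cut time} if $B[0,t)\cap B(t,1]=\emptyset$,
and $B_t$ is then a cut point. The \emph{frontier} is the boundary of the
unbounded component of $\R^2\setminus B[0,1]$. We use the following results of
Lawler, Schramm and Werner, in which $W,W'$ are independent planar Brownian
motions.
\begin{itemize}
\item[(a)] If $|W_0-W'_0|=1$, then
$\PP(W[0,s]\cap W'[0,s]=\emptyset)\le Cs^{-5/8}$ \cite{LSW2}.
\item[(b)] If $W_0=W'_0=0$, the unbounded component of the complement of
$W[0,s]\cup W'[0,s]$ meets the unit disc with probability $s^{-1/3+o(1)}$ as
$s\to\infty$. The frontier has Hausdorff dimension $4/3$ almost surely
\cite{Lawler,LSWan}.
\end{itemize}

\begin{thm}\label{plane}
\begin{enumerate}
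\item Planar Brownian motion is a semimartingale on $[0,1]$, with an integrable
drift, in the filtration enlarged with all its cut times and the corresponding
cut points.
\item Let $\Gamma$ consist of $0$, $1$ and the times at which $B$ is on the
frontier. Then $\Gamma$ is extremal and null. In any expansion along $\Gamma$,
$B=\widetilde B+A$ is not a semimartingale. Almost surely, the $p$-variation of
$A$ is finite for $p>4/3$ and infinite for $1\le p<4/3$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\eps>0$ be small, $r=2^{-k}$ and $\rho=r^{1/2-\eps}$. Outside an event of
probability $O(r)$, the oscillation of $B$ over every subinterval of $[0,1]$ of
length $r$ is at most $\rho$. The exceptional event adds $O(1)$ to $\E n_k$, and
we discard it.

(1) Call $[s,t]\subset[0,1]$ a loop if $B_s=B_t$, allowing $s=t$. By compactness,
each loop is contained in a maximal one. Let $\Gamma$ be the closure of the set
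of ends of maximal loops. The cut times are the times which are interior to no
loop, and they belong to $\Gamma$. On $N_I$, every maximal loop has its ends
outside $I$. The cut times are then the times interior to no loop with ends
outside $I^\circ$. So the cut times and the values of $B$ there are
$\F_\Gamma$-measurable. By Proposition \ref{Hprime}(1), it suffices to show that
$\E\Lambda_1(\Gamma)<\infty$.

If a maximal loop starts in $[ir,(i+1)r]$ and ends in $[(j-1)r,jr]$, with $i<j$,
then $|B_{jr}-B_{ir}|\le2\rho$ and $B[0,ir)\cap B(jr,1]=\emptyset$. By the
independence of increments, (a) and scaling, this has probability at most
\[
\frac{C\rho^2}{(j-i)r}\left(\frac{\rho^2}{r+\min(ir,1-jr)}\right)^{5/8}.
\]
Summing over $0\le i<j\le1/r$ gives $\E n_k\le C2^{k(3/8+4\eps)}$. For
$\eps<1/32$, Lemma \ref{tree} yields $\E\Lambda_1(\Gamma)<\infty$.

(2) For a compact set $P\subset\R^2$, let $\Omega(P)$ be the unbounded component
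of its complement. If $P'\subset P$, then $\Omega(P)\subset\Omega(P')$, so
$P'\cap\partial\Omega(P)\subset\partial\Omega(P')$. If moreover
$\partial\Omega(P)\subset P'$, then $\Omega(P)$ is open and closed in
$\R^2\setminus P'$, so $\Omega(P')=\Omega(P)$. By Lemma \ref{select}, $\Gamma$ is
extremal.

If $[t,t+r]\subset(0,1)$ meets $\Gamma$, then $\Omega(B[0,1])$ meets the disc of
radius $2\rho$ centred at $B_t$. Apply (b) to the paths before and after $t$.
The probability of this event is at most
\[
C\left(\frac{\rho^2}{r+\min(t,1-t)}\right)^{1/3-\eps}.
\]
Hence $\E n_k\le C2^{k(2/3+2\eps)}$. By Lemma \ref{tree},
$\E\Lambda_p(\Gamma)<\infty$ for $4/3<p<2$; in particular $\Gamma$ is null.
Conversely, if $\Lambda_p(\Gamma)<\infty$, then $n_k=O(2^{kp/2})$. As $B$ is
H\"older continuous of every order below $1/2$, the set $B(\Gamma)$ then has
Hausdorff dimension at most $p$. It contains the frontier, so $p\geq4/3$. Theorem
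\ref{char} completes the proof.
\end{proof}

\begin{rem}
For the frontier, Theorem \ref{char} reduces the critical case $p=4/3$ to the
convergence of $\sum_\gamma|\gamma|^{2/3}$. We have not decided this.
\end{rem}

\end{document}
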